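\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmone}{Theorem~\ref{thm:main}}
\newtheorem*{thmtwo}{Theorem~\ref{thm:chain}}
\newtheorem*{thmthree}{Theorem~\ref{thm:normal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Add}{Add}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
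\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\power}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fV}{\mathfrak V}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle#1\rangle}

\subjclass[2020]{Primary 03E55; Secondary 03E25, 03E35, 03C75}
\keywords{strongly compact cardinals, dependent choice, critical cardinals, chain compactness, symmetric extensions}
\title{Compact cardinals, dependent choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how much choice is implied by, and needed for, the compactness properties of large cardinals. Our main theorem is that, relative to a huge cardinal, $\omega_1$ can be strongly compact while Dependent Choice fails for the reals. This contrasts with the theorem of Ikegami and Trang that Dependent Choice holds when $\omega_1$ is supercompact. We also show, relative to a supercompact cardinal, that $\cL_{\kappa\kappa}$ can be $\kappa$-chain compact when there are no critical cardinals at all, and that no fixed amount of well-ordered choice prevents this. This answers a question of Duncan, Karagila, and Osinski.
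\end{abstract}
\maketitle

\section{Introduction}
A large cardinal can often be described in three ways: by an ultrafilter, by the compactness of a logic, or by an elementary embedding into a transitive model. The passage to the third description goes through the observation that an ultrapower by a countably complete ultrafilter is well-founded. The usual proof shows that such an ultrapower has no infinite descending sequence, and then appeals to Dependent Choice ($\DC$). In $\ZF$ the conclusion can fail. Spector \cite{Spector} obtained a measurable cardinal with an ill-founded ultrapower from a partition hypothesis, and Bilinsky and Gitik \cite{BG} constructed a measurable cardinal which carries no normal measure.

One might expect stronger large cardinals to supply the missing choice themselves. Takeuti \cite{Takeuti} showed that $\omega_1$ can be supercompact, in the sense that for every set $X$ there is a normal fine measure on the countable subsets of $X$, and Ikegami and Trang \cite{IT} proved that $\DC$ follows from this. Their proof uses normality. If normality is dropped we get the \emph{strong compactness} of $\omega_1$, which was studied by Trang and Wilson \cite{TW} with $\DC$ as a separate assumption. Strong compactness easily implies countable choice, and this leaves the problem of whether it implies $\DC$ as well.

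The problem has a familiar local form. Under the Axiom of Determinacy ($\AD$), Martin's cone measure induces a fine measure on the countable sets of reals, and it is an old question whether $\AD$ implies $\DC_\RR$, that is, Dependent Choice for the reals. Kechris \cite{Kechris} proved that it does in $L(\RR)$. Our main theorem is that fine measures do not suffice, even if every set has one.

\begin{thmone}
Suppose that there is a huge cardinal. Then some transitive model of $\ZFC$ has a symmetric extension in which $\omega_1$ is strongly compact and $\DC_\RR$ fails.
\end{thmone}

To our knowledge, it was not previously known that strong compactness of $\omega_1$ is consistent with any failure of $\DC$. The closest result that we know is one level down: Howard and Rubin \cite{HR} showed that $\DC$ does not follow from countable choice together with the Boolean Prime Ideal theorem. That theorem provides fine ultrafilters on finite sets, and for those no completeness has to be arranged.

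We then turn to compactness of logics. Following Hayut and Karagila \cite{HK}, $\kappa$ is \emph{critical} if it is the critical point of an elementary embedding of $V_{\kappa+1}$ into a transitive set. Duncan, Karagila, and Osinski \cite{DKO} note that, under $\DC$, the $\kappa$-chain compactness of $\cL_{\kappa\kappa}$ makes $\kappa$ critical. In their Question~3.3 they ask how much choice this requires, whether it can fail in $\ZF$, and whether $\cL_{\omega_1\omega_1}$ can fail to define well-foundedness.

\begin{thmtwo}
Suppose that $\kappa$ is supercompact. There is a model of $\ZFC$ which has, for each of its cardinals $\lambda\geq\kappa$, a symmetric extension where:
\begin{enumerate}
\item $\AC_\lambda$ holds, $\kappa$ is measurable, and $\cL_{\kappa\kappa}$ is $\kappa$-chain compact;
\item there are no critical cardinals;
\item well-foundedness is not definable by any theory in $\cL_{\kappa\kappa}$.
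\end{enumerate}
\end{thmtwo}

As far as well-ordered choice is concerned this is the best possible answer, since by a theorem of Jensen, $\DC$ holds when $\AC_\lambda$ holds for all $\lambda$ \cite[Chapter~8]{Jech}. The same construction shows that the phenomenon found by Bilinsky and Gitik is compatible with {\L}o\'s's theorem for all measures on $\kappa$, although from a much stronger hypothesis than theirs.

\begin{thmthree}
Relative to a supercompact cardinal, it is consistent with $\ZF$ that $\kappa$ is measurable, $\AC_\kappa$ holds, and there is no normal measure on $\kappa$.
\end{thmthree}

Both models are obtained by forcing with well-founded approximations to an ill-founded object. The approximations have an amalgamation property, and so the symmetric extension sees their union but no descending sequence through it. The main difficulty in Theorem~\ref{thm:main} is to define the fine measure. Blass \cite{Blass:Ramsey} showed that the Boolean Prime Ideal theorem in a permutation model amounts to a Ramsey property, and we need a $\kappa$-complete analogue of this property for the class of ultrapowers. This is Lemma~\ref{lemma:huge}, and it is the only place where hugeness is used.

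\section{Preliminaries}
Our base theory is $\ZF$, but the ground model $V$ of each forcing construction satisfies $\ZFC$. For large cardinals in $\ZFC$ we follow \cite{Kanamori}. We write $\AC_\lambda$ for the statement that every $\lambda$-sequence of non-empty sets has a choice function. The principle $\DC_X$ states that if $Y\subseteq X$ is non-empty and $R$ is a relation such that every point of $Y$ has an $R$-successor in $Y$, then $Y$ contains an infinite $R$-chain.

If $u$ is an ultrafilter and $h$ is a function on its underlying set, then $h_*u$ is the ultrafilter $\{B\mid h^{-1}[B]\in u\}$. The product $u\times v$ consists of the sets $B$ such that for $u$-almost all $x$, for $v$-almost all $y$, $(x,y)\in B$. Both operations preserve $\kappa$-completeness, and no choice is needed to see this. An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a non-principal $\kappa$-complete ultrafilter. Such an ultrafilter is \emph{normal} if it is closed under diagonal intersections.

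\begin{definition}
Let $\power_{\omega_1}(X)$ be the set of countable subsets of $X$. A \emph{fine measure} on $\power_{\omega_1}(X)$ is a countably complete ultrafilter which contains $\{\sigma\mid x\in\sigma\}$ for every $x\in X$. We say that $\omega_1$ is \emph{strongly compact} if there is a fine measure on $\power_{\omega_1}(X)$ for every $X$.
\end{definition}

The following observation explains the shape of our first construction.

\begin{proposition}\label{prop:wf}
Let $\cU$ be a fine measure on $\power_{\omega_1}(X)$. Then every countable family of non-empty subsets of $X$ has a choice function. If the ultrapower of $\omega_1$ by $\cU$ is well-founded, then $\DC_X$ holds.
\end{proposition}
\begin{proof}
Almost every $\sigma$ meets all members of a given countable family, and an enumeration of one such $\sigma$ gives a choice function. Suppose that $Y$ and $R$ are a counterexample to $\DC_X$. For countable $\sigma$, the converse of $R$ is well-founded on $\sigma\cap Y$; let $\rho_\sigma$ be its rank function. If $x\mathrel Ry$, then $\rho_\sigma(y)<\rho_\sigma(x)$ for almost all $\sigma$. So the classes of the functions $\sigma\mapsto\rho_\sigma(x)$, for $x\in Y$, form a set with no least element.
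\end{proof}

The logic $\cL_{\kappa\kappa}$ allows conjunctions and blocks of quantifiers indexed by ordinals below $\kappa$. It is \emph{$\kappa$-chain compact} if every theory which is the union of an increasing $\kappa$-sequence of satisfiable theories is satisfiable.

\begin{lemma}\label{lemma:los}
Assume $\AC_\kappa$ and let $U$ be a non-principal $\kappa$-complete ultrafilter on $\kappa$. Then {\L}o\'s's theorem holds for $\cL_{\kappa\kappa}$ and ultraproducts by $U$, and $\cL_{\kappa\kappa}$ is $\kappa$-chain compact.
\end{lemma}
\begin{proof}
In the usual induction, conjunctions are handled by $\kappa$-completeness. For a block of existential quantifiers, one direction requires choosing representatives for fewer than $\kappa$ equivalence classes, and the other requires choosing a sequence of witnesses in each of the $\kappa$ factors. Both are instances of $\AC_\kappa$. Given an increasing sequence of satisfiable theories, use $\AC_\kappa$ to choose models for them, of least rank and in the vocabulary of the union. Each sentence in the union holds in a tail of these models, and hence in their ultraproduct.
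\end{proof}

We assume familiarity with symmetric extensions \cite{Jech,HK}. Given a forcing, a group $\Gamma$ of its automorphisms, and a normal filter of subgroups, $\HS$ is the class of hereditarily symmetric names, and the interpretations of these names form a transitive model of $\ZF$. We write $\{\dot x_i\mid i\in I\}^\bullet$ for the canonical name of the set of the $\dot x_i$, and similarly for pairs and sequences. The symbol $\forces$ always denotes the ordinary forcing relation. We will use without mention the Symmetry Lemma: $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$.

\begin{fact}[L\'evy--Solovay \cite{LS}]\label{fact:LS}
If $\kappa$ is inaccessible, then after forcing with a partial order of size less than $\kappa$, every $\kappa$-complete ultrafilter of the ground model generates a $\kappa$-complete ultrafilter.
\end{fact}

\section{Strong compactness does not imply Dependent Choice}
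\begin{theorem}\label{thm:main}
Suppose that there is a huge cardinal. Then some transitive model of $\ZFC$ has a symmetric extension in which $\omega_1$ is strongly compact and $\DC_\RR$ fails.
\end{theorem}

We first extract a combinatorial property from hugeness. We then add a generic limit of ultrapowers, whose ordinals witness the failure of $\DC_\RR$, and finally we use the combinatorial property to define the fine measures.

\subsection{Simulating measures}
Work in $\ZFC$, with $\kappa$ inaccessible. In this section a \emph{type} is a $\kappa$-complete ultrafilter on $V_\kappa$, possibly principal. For $x\in V_\kappa$ let $\ev_x\colon V_\kappa\to V_\kappa$ be evaluation at $x$. That is, $\ev_x(f)=f(x)$ if $f$ is a function which is defined at $x$, and $\ev_x(f)=\varnothing$ otherwise. Let $Z$ be the set of all $\kappa$-sequences of types.

\begin{definition}\label{def:sim}
A $\kappa$-complete ultrafilter $D$ on $Z$ is a \emph{simulating measure} if the following hold.
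\begin{enumerate}
\item[(a)] Let $u$ be a type. For $D$-almost all $z$ and $u$-almost all $x$, we have $(\ev_x)_*z(\gamma)=u$ for every $\gamma<\kappa$ such that $x\in V_\gamma$.
\item[(b)] Let $h\colon V_\kappa\to V_\kappa$. For $D$-almost all $z$, whenever $\gamma<\kappa$ and $x,h(x)\in V_\gamma$,
\[\{f\mid\ev_{h(x)}(f)=h(\ev_x(f))\}\in z(\gamma).\]
\end{enumerate}
\end{definition}

Informally, the ultrapower by $z(\gamma)$ has an element for each $x\in V_\gamma$. Almost every point, in the sense of $u$, is represented by an element whose type is exactly $u$, and the representation commutes with functions.

\begin{lemma}\label{lemma:huge}
If $\kappa$ is huge, then there is a simulating measure.
\end{lemma}
\begin{proof}
Let $j\colon V\to N$ be the ultrapower by a measure $H$ witnessing hugeness, and let $\kappa_1=j(\kappa)$. So $N$ is closed under $\kappa_1$-sequences and $V_{\kappa_1}\subseteq N$. Let $k$ be the ultrapower map of $N$ by $j(H)$, as computed in $N$. Its critical point is $\kappa_1$. By the elementarity of $j$ we have $k\circ j=j\circ j$, and so $k(V_{\kappa_1})=j(V_{\kappa_1})$, both being the initial segment of $N$ of height $j(\kappa_1)$.

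For $\gamma<\kappa_1$ the function $f_\gamma=j\res V_\gamma$ is in $N$ and has rank below $j(\kappa_1)$. Thus $f_\gamma\in k(V_{\kappa_1})$, and we may define
\[z^*(\gamma)=\{B\in\power(V_{\kappa_1})\cap N\mid f_\gamma\in k(B)\}.\]
In $N$ this is a $\kappa_1$-complete ultrafilter on $V_{\kappa_1}$. By the closure of $N$, the sequence $z^*$ is in $j(Z)$. Let $D=\{Y\subseteq Z\mid z^*\in j(Y)\}$. It remains to check, in $N$, that $z^*$ satisfies (a) for $j(u)$ and (b) for $j(h)$.

For $x\in V_{\kappa_1}$ let $u_x=\{B\subseteq V_\kappa\mid x\in j(B)\}$. This is defined from $x$ and $H$, so
\[j(u_x)=\{B\in\power(V_{\kappa_1})\cap N\mid j(x)\in k(B)\}.\]
If $x\in V_\gamma$, then $k(x)=x$ and $f_\gamma(x)=j(x)$, so the right-hand side is the image of $z^*(\gamma)$ under evaluation at $x$. Now let $u$ be a type. As $j``u\in N$ has size less than $\kappa_1$, the set $\bigcap j``u$ is in $j(u)$, and $u_x=u$ for every $x$ in this set. This proves (a).

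For (b), suppose that $x$ and $j(h)(x)$ are in $V_\gamma$. Both are fixed by $k$, and
\[f_\gamma(j(h)(x))=j(j(h))(j(x))=k(j(h))(f_\gamma(x)).\]
So the set in (b) belongs to $z^*(\gamma)$.
\end{proof}

In the notation of this proof, $V_{\kappa_1}$ is a model of $\ZFC$ in which $\kappa$ is supercompact, and it contains $D$. We take it as our ground model. So, for the rest of the section, $\kappa$ is strongly compact, $D$ is a simulating measure, and $E$ is a normal measure on $\kappa$, which we also regard as a type.

\subsection{A generic limit of ultrapowers}
Let $\fV$ be the structure on $V_\kappa$ with a symbol for every unary function and for every unary or binary relation. For a type $u$, let $\Ult(u)$ be the ultrapower of $\fV$ by $u$, with $\fV$ identified with its canonical image. It has size at most $2^\kappa$, it is generated by the class of the identity, and its membership relation is well-founded.

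For an element $a$ of such a structure, $\tp(a)$ is the type consisting of those $B\subseteq V_\kappa$ whose predicate holds of $a$, and $\tup a=\{h(a)\mid h\colon V_\kappa\to V_\kappa\}$ is the substructure generated by $a$. Note that $\tp(h(a))=h_*\tp(a)$, and that $h(a)\mapsto[h]$ is an isomorphism of $\tup a$ with $\Ult(\tp(a))$. In particular, if $\tp(a)=\tp(a')$, there is a unique isomorphism of $\tup a$ with $\tup{a'}$ which maps $a$ to $a'$.

Let $\Omega=V_\kappa\cup(2^\kappa)^+$. A \emph{stage} is a structure $M$ with $V_\kappa\subseteq M\subseteq\Omega$ which is isomorphic over $V_\kappa$ to some $\Ult(u)$. Let $\TT$ be the set of stages, with $M'\leq M$ when $M$ is a substructure of $M'$. Its largest element is $\fV$.

\begin{lemma}\label{lemma:amalg}
Let $M_1,M_2\leq M_0$ be stages with $M_1\cap M_2=M_0$. Then $M_1$ and $M_2$ are compatible.
\end{lemma}
\begin{proof}
Let $a_i$ generate $M_i$, let $u_i=\tp(a_i)$, and let $a_0=h_1(a_1)=h_2(a_2)$. Consider the following sets of pairs $(x_1,x_2)$:
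\begin{enumerate}
\item $B_1\times B_2$, for $B_1\in u_1$ and $B_2\in u_2$;
\item the set on which $h_1(x_1)=h_2(x_2)$;
\item the set on which $F_1(x_1)\neq F_2(x_2)$, for $F_1,F_2\colon V_\kappa\to V_\kappa$ with $F_1(a_1)\notin M_0$.
\end{enumerate}
We claim that any fewer than $\kappa$ of them have a common point. We may assume that only one set $B_1\times B_2$ of the first kind is present. Choose $s\colon V_\kappa\to V_\kappa$ such that $s(y)\in B_2$ and $h_2(s(y))=y$ for all $y\in h_2``B_2$. As $h_2``B_2\in u_0$, for $u_1$-almost all $x_1$ the pair $(x_1,s(h_1(x_1)))$ lies in the sets of the first two kinds. It also lies in any given set of the third kind for $u_1$-almost all $x_1$, since $F_2(s(h_1(a_1)))=F_2(s(a_0))$ is in $M_0$ and $F_1(a_1)$ is not. The claim follows from the $\kappa$-completeness of $u_1$.

By strong compactness, some type $w$ contains all these sets. By (1), the two projections induce embeddings of $M_1$ and $M_2$ into $\Ult(w)$. By (2) they agree on $M_0$, and by (3) their ranges have no other common point. Renaming the elements of $\Ult(w)$ gives a stage which extends both.
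\end{proof}

If $T\subseteq\TT$ is $V$-generic, let $\fM$ be the union of the structures in $T$. Then $\tup a\in T$ for every $a\in\fM$, and any two elements of $\fM$ lie in a single $\tup a$.

\begin{lemma}\label{lemma:generic}
\leavevmode
\begin{enumerate}
\item Every $b\subseteq\Omega$ in $V$ of size at most $2^\kappa$ is contained in a member of $T$.
\item If $a\in\fM$ and $w$ is a type with $h_*w=\tp(a)$, then there is $m\in\fM$ with $\tp(m)=w$ and $h(m)=a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both are density arguments using Lemma~\ref{lemma:amalg}. For (1), note that $\Ult(E)$ has $2^\kappa$ elements outside $V_\kappa$. So given a stage $M$, there is a copy of $\Ult(E)$ which meets $M$ in $V_\kappa$ and contains $b\setminus M$. For (2), given a stage $M\leq\tup a$, there is a copy of $\Ult(w)$ in which $[h]$ is $a$, and which meets $M$ exactly in $\tup a$.
\end{proof}

We now attach a generic real to each point of $\Omega$, collapsing the ordinals below $\kappa$ as we do so. Let $X_a=[a]^{<\omega}$ if $a$ is an infinite ordinal below $\kappa$, and let $X_a=[1]^{<\omega}$, which we identify with $2$, for all other $a\in\Omega$. Each $X_a$ is a group under symmetric difference, written as $+$. Let $\CC$ be the set of finite partial functions $p$ on $\Omega\times\omega$ with $p(a,n)\in X_a$. We write $\supp p$ for the set of $a$ which occur in the domain of $p$, and $p\res c$ for the restriction to $c\times\omega$.

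We force with $\TT\times\CC$. Let $G$ be $V$-generic, let $T$ be its projection to $\TT$, and let $g=\tup{g_a\mid a\in\Omega}$ be the sequence of surjections $g_a\colon\omega\to X_a$ which it adds.

A permutation $\pi$ of $\Omega$ which is the identity on $V_\kappa$ acts on both $\TT$ and $\CC$. A \emph{translation} is a function $\tau$ on $\Omega\times\omega$ such that $\tau(a,n)\in X_a$, with only finitely many non-zero values; it acts on $\CC$ by addition, and trivially on $\TT$. Let $\Gamma$ be the group of the automorphisms
\[(M,p)\mapsto(\pi M,\tau+\pi p).\]
For $c\subseteq b\subseteq\Omega$ with $|c|<\kappa$ and $|b|\leq2^\kappa$, let $\fix(b,c)$ consist of those for which $\pi$ is the identity on $b$ and $\tau$ vanishes on $c\times\omega$. These subgroups generate a normal filter. Let $W$ be the resulting symmetric extension. A name is \emph{supported by $(b,c)$} if it is fixed by $\fix(b,c)$. By Lemma~\ref{lemma:generic}, every name in $\HS$ is supported by some $(M,c)$ with $M\in T$.

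\begin{lemma}\label{lemma:restrict}
Let $M$ be a stage, and let $\dot x_1,\dots,\dot x_n$ be supported by $(M,c)$. If $M'\leq M$ and $(M',p)\forces\varphi(\dot x_1,\dots,\dot x_n)$, then $(M,p\res c)$ forces the same.
\end{lemma}
\begin{proof}
Otherwise some $(M'',q)\leq(M,p\res c)$ forces the negation. Take a permutation $\pi$ which is the identity on $M$ and maps $(M'\cup\supp p)\setminus M$ to a set disjoint from $M''\cup\supp q$. Then $\pi p$ and $q$ can disagree only on $(M\setminus c)\times\omega$, so there is a translation $\tau$, vanishing on $c\times\omega$, such that $\tau+\pi p$ is compatible with $q$. By Lemma~\ref{lemma:amalg}, $\pi M'$ is compatible with $M''$. But $(\pi M',\tau+\pi p)$ forces $\varphi(\dot x_1,\dots,\dot x_n)$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:lift}
In $W$, $\kappa=\omega_1$, and every $\kappa$-complete ultrafilter of $V$ generates a countably complete ultrafilter.
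\end{corollary}
\begin{proof}
Suppose that $Y\in W$ is a subset of $V$, with a name $\dot Y$ supported by $(M,c)$, where $M\in T$. By Lemma~\ref{lemma:restrict}, $y\in Y$ if and only if $(M,p)\forces\check y\in\dot Y$ for some finite $p\subseteq g\res c$. So $Y\in V[g\res c]$, which is an extension of $V$ by a forcing of size less than $\kappa$. It follows that $\kappa$ is regular in $W$. Each $g_a$ is in $W$, so $\kappa=\omega_1$. The second statement follows from Fact~\ref{fact:LS}, as a sequence of subsets of a set $I\in V$ is coded by a subset of $\omega\times I$.
\end{proof}

For $a\in\Omega$, let $[g_a]$ be the set of functions from $\omega$ to $X_a$ which differ from $g_a$ in finitely many places. These classes are forced to be distinct. The name $\dot K_a=\{\tau\dot g_a\mid\tau\text{ a translation}\}^\bullet$ for $[g_a]$ is fixed by translations, and $\pi\dot K_a=\dot K_{\pi a}$. Therefore the copy of $\fM$ on the set of these classes has a name which is fixed by $\Gamma$. For example, the name for a unary relation $B$ is $\{\tup{(M,\varnothing),\dot K_a}\mid M\models B(a)\}$. So this copy is in $W$. From now on we identify $a$ with $[g_a]$ when referring to $\fM$, although the identification itself is not in $W$.

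\begin{proposition}\label{prop:notDC}
$\DC_\RR$ fails in $W$.
\end{proposition}
\begin{proof}
Let $O$ be the set of $a\in\fM$ whose type is non-principal and concentrates on $\kappa$. By Lemma~\ref{lemma:generic}, $O$ is non-empty. If $a\in O$, then $E\times\tp(a)$ concentrates on pairs $(\xi,\eta)$ with $\xi<\eta$, and so, by the same lemma, there is $a'\in O$ with $a'\in^\fM a$. The members of $O$ are disjoint non-empty subsets of $2^\omega$. So if $\DC_\RR$ held, $W$ would contain an $\in^\fM$-descending sequence $f\colon\omega\to O$.

Let $\dot f$ be a name for $f$ which is supported by $(M,c)$, with $M\in T$. As $\in^M$ is well-founded in $V$, there is some $n$ such that $f(n)=[g_a]$ with $a\notin M$. By Lemma~\ref{lemma:restrict}, there are a stage $M'\leq M$ containing $a$, and $p$ with $\supp p\subseteq c$, such that $(M',p)\forces\dot f(\check n)=\dot K_a$. Let $\pi$ be the identity on $M$, with $\pi M'\cap M'=M$. Then $\pi a\neq a$ and $(\pi M',p)\forces\dot f(\check n)=\dot K_{\pi a}$. These two conditions are compatible by Lemma~\ref{lemma:amalg}, which is impossible.
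\end{proof}

\subsection{The fine measures}
For an injection $e\colon\beta\to\Omega$ in $V$, where $\beta<\kappa$, let $\dot s_e=\tup{\dot g_{e(i)}\mid i<\beta}^\bullet$. The orbits of these names under $\Gamma$ form a name for a set $S\in W$. Thus, the members of $S$ are the finite modifications of the sequences $\tup{g_{e(i)}\mid i<\beta}$.

We first show that $S$ witnesses Blass' principle of Small Violations of Choice \cite{Blass:SVC}. As with the Boolean Prime Ideal theorem, this reduces the problem to a single set.

\begin{lemma}\label{lemma:seed}
For every $X\in W$ there is a well-ordered sequence $\tup{F_\iota\mid\iota<\theta}\in W$ of partial functions on $S$ whose ranges cover $X$.
\end{lemma}
\begin{proof}
Let $\dot X\in\HS$ be a name for $X$. Consider the triples $(\dot y,M,e)$ such that $\dot y$ appears in $\dot X$, $M$ is a stage, $e$ is as above, $\rng e$ is a subset of $M$ containing a generator of $M$, and $(M,\rng e)$ supports $\dot y$. For each such triple let
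\[\dot F=\{\tup{\rho(M,\varnothing),\rho\tup{\dot s_e,\dot y}^\bullet}\mid\rho\in\Gamma\}.\]
Each of these names is fixed by $\Gamma$, so an enumeration of the triples in $V$ gives an enumeration in $W$ of the relations $\dot F^G$. Their domains are contained in $S$. Their ranges cover $X$, since every $\dot y$ belongs to a triple with $M\in T$.

It remains to see that $\dot F^G$ is a function. Suppose that $\rho,\rho'\in\Gamma$ are given by $(\pi,\tau)$ and $(\pi',\tau')$, that $\pi M,\pi'M\in T$, and that $(\rho\dot s_e)^G=(\rho'\dot s_e)^G$. The $i$th term of $(\rho\dot s_e)^G$ is $g_{\pi e(i)}+\tau(\pi e(i),\cdot)$. Hence $\pi\circ e=\pi'\circ e$, and $\tau$ agrees with $\tau'$ on $\rng(\pi\circ e)\times\omega$. Now $\pi$ and $\pi'$ restrict to embeddings of $M$ into $\fM$ which agree on a generator, so they agree on $M$. Therefore $\rho^{-1}\rho'\in\fix(M,\rng e)$, and $\rho\dot y=\rho'\dot y$.
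\end{proof}

For $m\in\fM$ and $x\in V_\kappa$, write $m(x)$ for $\ev_x(m)$. Working in $W$, for $\gamma<\kappa$ we let
\[\sigma_\gamma(m)=\{s\in S\mid\text{each term of }s\text{ belongs to }m(x)\text{ for some }x\in V_\gamma\}.\]
Let $d\subseteq\Omega$ be the set of indices of the classes $m(x)$, for $x\in V_\gamma$. It is computed from the stage $\tup m$, so $d\in V$ and $|d|<\kappa$. Then $\sigma_\gamma(m)$ has the name
\[\dot\sigma_d=\{\tau\dot s_e\mid\rng e\subseteq d,\ \tau\text{ a translation}\}^\bullet.\]
This name is fixed by all translations, and $\pi\dot\sigma_d=\dot\sigma_{\pi``d}$. So it is supported by $(d,\varnothing)$. It has fewer than $\kappa$ members, all supported by $(d,d)$, and therefore $\sigma_\gamma(m)$ is countable in $W$.

\begin{definition}
Let $A\subseteq\power_{\omega_1}(S)$ be in $W$. We say that $a\in\fM$ \emph{controls} $A$ if whenever $m,m'\in\fM$ have the same type, and $h(m)=h(m')=a$ for some function symbol $h$, we have
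\[\sigma_\gamma(m)\in A\iff\sigma_\gamma(m')\in A\quad\text{for all }\gamma<\kappa.\]
\end{definition}

Note that if $a$ controls $A$ and $a\in\tup{a'}$, then $a'$ controls $A$.

\begin{lemma}\label{lemma:control}
If $\tup{A^n\mid n<\omega}\in W$ is a sequence of subsets of $\power_{\omega_1}(S)$, then a single $a\in\fM$ controls every $A^n$.
\end{lemma}
\begin{proof}
Let $\dot A$ be a name for the sequence, supported by $(M,c)$ with $M\in T$, and let $a$ generate $M$. Suppose that $m$ and $m'$ are as in the definition. Then $\tup m,\tup{m'}\leq M$, and the isomorphism between these stages which maps $m$ to $m'$ fixes $a$. So it is the identity on $M$. Extend it, in $V$, to a permutation $\pi$ of $\Omega$.

Suppose that $\sigma_\gamma(m)\in A^n$, and let $\dot\sigma_d$ be the name for $\sigma_\gamma(m)$ described above. Both $\dot\sigma_d$ and $\dot A$ are supported by $(\tup m,c)$. By Lemma~\ref{lemma:restrict}, there is a finite $p\subseteq g\res c$ such that $(\tup m,p)\forces\dot\sigma_d\in\dot A(\check n)$. Applying $\pi$, we get that $(\tup{m'},p)\forces\dot\sigma_{\pi``d}\in\dot A(\check n)$. This condition is in $G$, and $\dot\sigma_{\pi``d}$ is a name for $\sigma_\gamma(m')$. So $\sigma_\gamma(m')\in A^n$, and the converse is symmetric.
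\end{proof}

\begin{proposition}\label{prop:fine}
In $W$ there is a fine measure on $\power_{\omega_1}(S)$.
\end{proposition}
\begin{proof}
For $a\in\fM$, let $\cD_a$ be the ultrafilter on $Z\times V_\kappa\times\kappa$ which is generated in $W$ by the product $D\times\tp(a)\times E$ of $V$. It is countably complete by Corollary~\ref{cor:lift}.

Say that $m\in\fM$ \emph{realises} $(z,x,\gamma)$ \emph{over} $a$ if $\tp(m)=z(\gamma)$ and $m(x)=a$. By Lemma~\ref{lemma:generic}, there is such an $m$ whenever $(\ev_x)_*z(\gamma)=\tp(a)$. So by Definition~\ref{def:sim}(a), $\cD_a$-almost every triple is realised over $a$. Moreover, by Definition~\ref{def:sim}(b), for each $h\colon V_\kappa\to V_\kappa$ in $V$, for $\cD_a$-almost all $(z,x,\gamma)$,
\begin{equation}\label{eq:commute}
h(x)\in V_\gamma,\text{ and }m(h(x))=h(a)\text{ whenever }m\text{ realises }(z,x,\gamma)\text{ over }a.
\end{equation}
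Indeed, \eqref{eq:commute} holds on a set in $D\times\tp(a)\times E$ which is defined in $V$ from $h$.

For $A\subseteq\power_{\omega_1}(S)$ in $W$, let $A_a$ be the set of triples $(z,x,\gamma)$ such that $\sigma_\gamma(m)\in A$ for some $m$ realising $(z,x,\gamma)$ over $a$. If $a$ controls $A$, then it makes no difference which realisation is used.

We claim that, for $a$ which controls $A$, whether $A_a\in\cD_a$ does not depend on $a$. As any two elements lie in a single $\tup{a'}$, it is enough to compare $a$ with $a'$ when $a=h(a')$. For $\cD_{a'}$-almost every $(z,x,\gamma)$ there is a realisation $m$ over $a'$, and by \eqref{eq:commute} the same $m$ realises $(z,h(x),\gamma)$ over $a$. For such a triple,
\[(z,x,\gamma)\in A_{a'}\iff\sigma_\gamma(m)\in A\iff(z,h(x),\gamma)\in A_a.\]
As $h_*\tp(a')=\tp(a)$, the map $(z,x,\gamma)\mapsto(z,h(x),\gamma)$ sends $\cD_{a'}$ to $\cD_a$. This proves the claim.

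We can now define, in $W$,
\[\cU=\{A\subseteq\power_{\omega_1}(S)\mid A_a\in\cD_a\text{ for some }a\text{ which controls }A\}.\]
Given a sequence of sets in $W$, by Lemma~\ref{lemma:control} there is some $a$ which controls all of them, and hence also their complements and their intersection. On these sets the operation $A\mapsto A_a$ commutes with the intersection, and with complements relative to the set of realised triples. Therefore $\cU$ is a countably complete ultrafilter.

Finally, let $s\in S$ be a finite modification of $\tup{g_{e(i)}\mid i<\beta}$, and let $A=\{\sigma\mid s\in\sigma\}$. Choose $a$ which controls $A$ and has $\rng e\subseteq\tup a$. In $V$, choose functions $h_i$ with $e(i)=h_i(a)$ for $i<\beta$. By $\kappa$-completeness in $V$, almost every triple satisfies \eqref{eq:commute} for all the $h_i$ at once. If $m$ realises such a triple $(z,x,\gamma)$ over $a$, then $e(i)=m(h_i(x))$ and $h_i(x)\in V_\gamma$ for all $i<\beta$, so $s\in\sigma_\gamma(m)$. Thus $A\in\cU$, and $\cU$ is fine.
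\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:notDC}, it remains to show that $\omega_1$ is strongly compact in $W$. Given $X\in W$, let $\tup{F_\iota\mid\iota<\theta}$ be as in Lemma~\ref{lemma:seed}. In $V$ there is a fine $\kappa$-complete ultrafilter on $\power_\kappa(\theta)$. The members of $\power_\kappa(\theta)^V$ are countable in $W$, so by Corollary~\ref{cor:lift} it generates a fine measure $\cU_\theta$ on $\power_{\omega_1}(\theta)$. Let $\cU$ be given by Proposition~\ref{prop:fine}. For countable $t\subseteq\theta$ and $\sigma\subseteq S$, the set
\[X\cap\{F_\iota(s)\mid\iota\in t,\ s\in\sigma\cap\operatorname{dom}F_\iota\}\]
is an image of a subset of $t\times\sigma$, so it is countable. The image of $\cU_\theta\times\cU$ under this map is a fine measure on $\power_{\omega_1}(X)$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:wf}, countable choice holds in $W$, and the ultrapower of $\omega_1$ by every fine measure on $\power_{\omega_1}(\RR)$ is ill-founded. Moreover, none of these measures is normal. As in \cite{IT}, a normal fine measure concentrates on the sets $\sigma$ in which every point has a successor under a given total relation, and this gives $\DC_\RR$. So in $W$, $\omega_1$ is strongly compact but not even $\RR$-supercompact.
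\end{remark}

\section{Chain compactness and critical cardinals}
In the previous model, measures on ordinals were inherited from the ground model. We now make the measure itself generic, and we do so without changing $V_\kappa$.

\begin{theorem}\label{thm:chain}
Suppose that $\kappa$ is supercompact. There is a model of $\ZFC$ which has, for each of its cardinals $\lambda\geq\kappa$, a symmetric extension where:
\begin{enumerate}
\item $\AC_\lambda$ holds, $\kappa$ is measurable, and $\cL_{\kappa\kappa}$ is $\kappa$-chain compact;
\item there are no critical cardinals;
\item well-foundedness is not definable by any theory in $\cL_{\kappa\kappa}$.
\end{enumerate}
\end{theorem}

\subsection{Well-ordering the power set}
Our obstruction to criticality is that choice below a critical cardinal spreads to its power set. The arguments in the next lemma are standard, and we include them to show that they need no further choice.

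\begin{lemma}\label{lemma:obstruction}
Suppose that $\kappa$ is an uncountable cardinal and $e\colon V_\kappa\to\kappa$ is injective. Each of the following implies that $\power(\kappa)$ can be well-ordered.
\begin{enumerate}
\item $\kappa$ is critical.
\item For some non-principal $\kappa$-complete ultrafilter $U$ on $\kappa$, the ultrapower of $(\kappa,<)$ by $U$ is well-founded.
\item $\kappa$ carries a normal measure, and $\GCH$ holds below $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $j\colon V_{\kappa+1}\to N$ witness that $\kappa$ is critical. Every $A\subseteq\kappa$ is equal to $j(A)\cap\kappa$, which is in $j(V_\kappa)$ by elementarity. So $j(e)$ maps $\power(\kappa)$ injectively into the ordinal $j(\kappa)$. For (2), mapping $A$ to the class of $\xi\mapsto e(A\cap\xi)$ is an injection of $\power(\kappa)$ into the ultrapower, which is linearly ordered.

For (3), let $U$ be normal. Using $e$ and $\GCH$, assign to each infinite $\xi<\kappa$ and each $a\subseteq\xi$ a well-ordering $R(\xi,a)$ of $\xi$, so that for each $\xi$, different sets $a$ receive different order types. For $A\subseteq\kappa$, let $R_A$ be the set of pairs which belong to $R(\xi,A\cap\xi)$ for almost all $\xi$. By normality, $R_A\res\xi=R(\xi,A\cap\xi)$ for almost all $\xi$. So $R_A$ is a well-ordering, since $\kappa$ is regular and a descending sequence would be bounded. If $R_A$ is isomorphic to $R_B$, then almost every $\xi$ is closed under the isomorphism and its inverse. Thus $A\cap\xi=B\cap\xi$ for almost all $\xi$, and $A=B$. So the order type of $R_A$ determines $A$.
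\end{proof}

\subsection{A generic measure}
\begin{theorem}\label{thm:measure}
Assume $\ZFC$. Let $\kappa$ be measurable and let $\lambda=\lambda^{<\kappa}\geq\kappa$. Suppose that in $V$, and after forcing with $\Add(\kappa,\mu)$ for any $\mu\leq\lambda$, every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. Then there is a symmetric extension, $W$, with $W_\kappa=V_\kappa$, in which $\AC_\lambda$ holds, $\kappa$ is measurable, and $\power(\kappa)$ cannot be well-ordered.
\end{theorem}

For $b\subseteq\lambda^+$, let $\mathbb A(b)$ be the set of partial functions from $b\times\kappa$ to $2$ of size less than $\kappa$. We use $\supp p$ and $p\res b$ as before. Fix a non-principal $\kappa$-complete ultrafilter $U_\varnothing$ on $\kappa$.

An \emph{approximation} is a pair $t=(b_t,\dot U_t)$, where $b_t\subseteq\lambda^+$ has size at most $\lambda$, and $\dot U_t$ is an $\mathbb A(b_t)$-name which is forced to be a $\kappa$-complete ultrafilter on $\kappa$ extending $U_\varnothing$. To have only a set of these, we require that every name appearing in $\dot U_t$ is a subset of $\mathbb A(b_t)\times\{\check\xi\mid\xi<\kappa\}$. We let $t'\leq t$ if $b_t\subseteq b_{t'}$ and $\mathbb A(b_{t'})$ forces that $\dot U_t\subseteq\dot U_{t'}$. Let $\mathbb S$ be the resulting preorder, whose largest element is $(\varnothing,\check U_\varnothing)$.

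The next lemma is a $\kappa$-complete form of the argument by which ultrafilters from mutually generic extensions are amalgamated in the balanced forcing of Larson and Zapletal \cite{LZ}.

\begin{lemma}\label{lemma:amalg2}
Let $t_i\leq t$, for $i\in I$, be approximations such that the sets $c_i=b_{t_i}\setminus b_t$ are pairwise disjoint. Suppose that $b\subseteq\lambda^+$ has size at most $\lambda$ and contains $b_t$ and every $c_i$. Then there is $t^*\leq t$ such that $b_{t^*}=b$ and $t^*\leq t_i$ for all $i\in I$.
\end{lemma}
\begin{proof}
We may assume that $t$ is one of the $t_i$. Let $g$ be $V$-generic for $\mathbb A(b)$, and let $U_i$ be the interpretation of $\dot U_{t_i}$. It is enough to show that in $V[g]$, any fewer than $\kappa$ sets from $\bigcup_iU_i$ have a common point. For then the union generates a $\kappa$-complete filter, and we can take a name for a $\kappa$-complete ultrafilter which extends it.

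Work over $V_0=V[g\res b_t]$, and let $U\in V_0$ be the interpretation of $\dot U_t$. Suppose that $X_\nu\in U_{i(\nu)}$ for $\nu<\mu$, where $\mu<\kappa$. Choose for each $X_\nu$ an $\mathbb A(c_{i(\nu)})$-name $\dot X_\nu\in V_0$ which is forced by the trivial condition to be in $U_{i(\nu)}$. As $\mathbb A(b\setminus b_t)$ is $\kappa$-closed, the sequences of indices and names are in $V_0$. Intersecting the sets which have the same index, we may assume that the $i(\nu)$ are distinct.

Let $p\in\mathbb A(b\setminus b_t)$, and let $Y_\nu$ be the set of $\xi<\kappa$ such that some extension of $p\res c_{i(\nu)}$ in $\mathbb A(c_{i(\nu)})$ forces $\check\xi\in\dot X_\nu$. Then $p\res c_{i(\nu)}$ forces $\dot X_\nu\subseteq\check Y_\nu$. Since $U_{i(\nu)}$ is forced to extend $U$, and $U$ is an ultrafilter in $V_0$, we have $Y_\nu\in U$. So there is some $\xi\in\bigcap_\nu Y_\nu$. Choose $q_\nu\in\mathbb A(c_{i(\nu)})$ witnessing that $\xi\in Y_\nu$. The union of $p$ and the $q_\nu$ is a condition, and it forces that $\xi$ is in every $\dot X_\nu$. By density, $\bigcap_\nu X_\nu\neq\varnothing$.
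\end{proof}

We force with $\mathbb S\times\mathbb A(\lambda^+)$. The permutations of $\lambda^+$ act on both factors, with $\pi t=(\pi``b_t,\pi\dot U_t)$. The filter of subgroups is generated by the pointwise stabilisers $\fix(b)$ of the sets $b$ of size at most $\lambda$, and $b$ \emph{supports} a name if $\fix(b)$ fixes it. Note that $\fix(b_t)$ fixes $t$. Let $T\times g$ be $V$-generic, and let $W$ be the symmetric extension. By Lemma~\ref{lemma:amalg2}, it is dense for $b_t$ to contain any given support.

\begin{lemma}\label{lemma:restrict2}
If $Y\in W$ and $Y\subseteq V$, then $Y\in V[g\res b_t]$ for some $t\in T$.
\end{lemma}
\begin{proof}
Take $t\in T$ such that $b_t$ supports a name $\dot Y$ for $Y$. It is enough to show that if $t'\leq t$ and $(t',p)\forces\check y\in\dot Y$, then $(t,p\res b_t)$ forces this too. Let $(t'',q)\leq(t,p\res b_t)$. Take $\pi\in\fix(b_t)$ which maps $(b_{t'}\cup\supp p)\setminus b_t$ to a set disjoint from $b_{t''}\cup\supp q$. Then $\pi p$ is compatible with $q$, and by Lemma~\ref{lemma:amalg2}, $\pi t'$ is compatible with $t''$. So $(t'',q)$ has an extension forcing $\check y\in\dot Y$.
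\end{proof}

To obtain $\AC_\lambda$ we place copies of the witnesses side by side, an idea which goes back to Jensen's separation of $\AC_\lambda$ from $\DC$ (see \cite[Chapter~8]{Jech}).

\begin{lemma}\label{lemma:choice}
$W\models\AC_\lambda$.
\end{lemma}
\begin{proof}
Let $\dot A\in\HS$, and let $(t,p)$ force that $\dot A$ is a $\lambda$-sequence of non-empty sets. We may assume that $b_t$ supports $\dot A$ and contains $\supp p$. For each $\xi<\lambda$ and each $q\leq p$ in $\mathbb A(b_t)$, choose a condition $(t_{\xi q},p_{\xi q})\leq(t,q)$ and a name $\dot y_{\xi q}\in\HS$ such that
\[(t_{\xi q},p_{\xi q})\forces\dot y_{\xi q}\in\dot A(\check\xi).\]
Extending $t_{\xi q}$, we may assume that its first coordinate, $b_{\xi q}$, supports $\dot y_{\xi q}$ and contains $\supp p_{\xi q}$.

Let $I$ be the set of triples $i=(\xi,q,\eta)$, with $\xi$ and $q$ as above and $\eta<\kappa$. As $\lambda^{<\kappa}=\lambda$, we have $|I|=\lambda$. Choose $\pi_i\in\fix(b_t)$ such that the sets $c_i=\pi_i``(b_{\xi q}\setminus b_t)$ are pairwise disjoint, and let $t_i$, $p_i$, and $\dot y_i$ be the images of $t_{\xi q}$, $p_{\xi q}$, and $\dot y_{\xi q}$ under $\pi_i$. Then $(t_i,p_i)\forces\dot y_i\in\dot A(\check\xi)$. By Lemma~\ref{lemma:amalg2} there is $t^*$ below every $t_i$. The name $\tup{\dot y_i\mid i\in I}^\bullet$ is supported by $b_{t^*}$, so it is in $\HS$.

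We claim that $(t^*,p)$ forces that every $\dot A(\check\xi)$ contains some $\dot y_i$. Let $\xi<\lambda$ and $(t',p')\leq(t^*,p)$, and let $q=p'\res b_t$. As $|\supp p'|<\kappa$, there is $\eta<\kappa$ such that, for $i=(\xi,q,\eta)$, the set $c_i$ is disjoint from $\supp p'$. Since $p_i$ extends $q$, the union $p'\cup p_i$ is a condition, and $(t',p'\cup p_i)\leq(t_i,p_i)$. This proves the claim. Taking the first suitable $i$ in a well-ordering of $I$ gives a choice function in $W$, and the lemma follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
For $t\in T$, let $U_t\in V[g\res b_t]$ be the interpretation of $\dot U_t$, and let $U=\bigcup_{t\in T}U_t$. The set $U$ has the name
\[\{\tup{(t,p),\dot X}\mid t\in\mathbb S,\ \tup{p,\dot X}\in\dot U_t\},\]
where $\mathbb A(b_t)$-names are regarded as names for the product. This name is fixed by every permutation, so $U\in W$. As $T$ is directed, $U\cap V[g\res b_t]=U_t$ for all $t\in T$. By Lemma~\ref{lemma:restrict2}, every sequence in $W$ of fewer than $\kappa$ subsets of $\kappa$ lies in one of these models. Hence $U$ is a non-principal $\kappa$-complete ultrafilter in $W$.

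By the same lemma and the closure of $\mathbb A(b_t)$, an induction on rank shows that $W_\kappa=V_\kappa$. If $\power(\kappa)$ could be well-ordered in $W$, it would be coded by a set of ordinals, and so it would be contained in some $V[g\res b_t]$. But for $\alpha\notin b_t$, the $\alpha$th Cohen subset of $\kappa$ is in $W$ and not in $V[g\res b_t]$. Finally, $\AC_\lambda$ holds by Lemma~\ref{lemma:choice}.
\end{proof}

\subsection{Chain compactness does not imply criticality}
\begin{proof}[Proof of Theorem~\ref{thm:chain}]
By a theorem of Apter and Gitik \cite{AG}, there is a forcing extension in which $\kappa$ is the least measurable cardinal and is strongly compact, indestructibly under $\kappa$-directed closed forcing. If this model has an inaccessible cardinal above $\kappa$, we cut it at the first one. Call the result $V$. We may increase $\lambda$ so that $\lambda^{<\kappa}=\lambda$. Let $W$ be given by Theorem~\ref{thm:measure}. Then (1) follows from Lemma~\ref{lemma:los}.

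Since $W_\kappa=V_\kappa$, there is an injection from $W_\kappa$ into $\kappa$, and Lemma~\ref{lemma:obstruction} shows that $\kappa$ is not critical. A critical cardinal $\mu$ is measurable, and no function from a member of $W_\mu$ is cofinal in $\mu$ \cite{HK}. So a critical cardinal below $\kappa$ would be measurable in $V$, and one above $\kappa$ would be inaccessible in $V$. This proves (2).

By Lemma~\ref{lemma:obstruction}, the ultrapower of $(\kappa,<)$ by a measure on $\kappa$ is ill-founded in $W$. By Lemma~\ref{lemma:los} it satisfies the same sentences of $\cL_{\kappa\kappa}$ as $(\kappa,<)$. This proves (3).
\end{proof}

\begin{theorem}\label{thm:normal}
Relative to a supercompact cardinal, it is consistent with $\ZF$ that $\kappa$ is measurable, $\AC_\kappa$ holds, and there is no normal measure on $\kappa$.
\end{theorem}
\begin{proof}
Start with $\GCH$ and a supercompact cardinal $\kappa$, and let $V$ be the extension by the Easton support iteration which adds one Cohen subset to each inaccessible cardinal up to and including $\kappa$. By Silver's argument (see \cite{Cummings}), in every extension by this iteration $\GCH$ holds and $\kappa$ is $2^\kappa$-supercompact. For $\mu\leq\kappa$ we have $\Add(\kappa,1)\times\Add(\kappa,\mu)\cong\Add(\kappa,1)$, so an extension of $V$ by $\Add(\kappa,\mu)$ is again an extension by the same iteration. Therefore Theorem~\ref{thm:measure} applies to $V$ with $\lambda=\kappa$. In the resulting model $\GCH$ holds below $\kappa$, and by Lemma~\ref{lemma:obstruction} there is no normal measure on $\kappa$.
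\end{proof}

\section{Conclusions}
\begin{question}
Can Theorem~\ref{thm:main} be proved from a strongly compact cardinal, or from a supercompact one?
\end{question}
Hugeness was used only to obtain a simulating measure. One could try to construct such a measure from less, or to replace the class of all ultrapowers by a smaller class which still has amalgamation and an ill-founded limit. Theorem~\ref{thm:main} does not bear on whether $\AD$ implies $\DC_\RR$, except to show that a proof would have to use more than the existence of fine measures.

\begin{question}
If $\omega_1$ is strongly compact, must it carry a normal measure?
\end{question}
In the model of Theorem~\ref{thm:main} it does, since $E$ generates one. In the model of Theorem~\ref{thm:normal} there is no normal measure on $\kappa$, but there the measures of the ground model do not generate measures, and these were essential to Proposition~\ref{prop:fine}. A combination of the two constructions would also be a natural approach to the following strengthening of the question from \cite{DKO}.

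\begin{question}
Suppose that $\cL_{\kappa\kappa}$ is $\kappa$-compact, for an uncountable $\kappa$ and theories of arbitrary size. Does $\ZF$ prove that $\kappa$ is critical?
\end{question}

\begin{thebibliography}{99}
\bibitem{AG} A.~W. Apter and M.~Gitik, \emph{The least measurable can be strongly compact and indestructible}, J. Symbolic Logic \textbf{63} (1998), 1404--1412.
\bibitem{BG} E.~Bilinsky and M.~Gitik, \emph{A model with a measurable which does not carry a normal measure}, Arch. Math. Logic \textbf{51} (2012), 863--876.
\bibitem{Blass:SVC} A.~Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. \textbf{255} (1979), 31--59.
\bibitem{Blass:Ramsey} A.~Blass, \emph{Prime ideals yield almost maximal ideals}, Fund. Math. \textbf{127} (1986), 57--66.
\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, pp.~775--883.
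\bibitem{DKO} H.~Duncan, A.~Karagila, and J.~Osinski, \emph{Characterising large cardinals via compactness in ZF}, arXiv:2612.26418 (2026).
\bibitem{HK} Y.~Hayut and A.~Karagila, \emph{Critical cardinals}, Israel J. Math. \textbf{236} (2020), 449--472.
\bibitem{HR} P.~Howard and J.~E. Rubin, \emph{The Boolean prime ideal theorem plus countable choice do not imply dependent choice}, Math. Logic Quart. \textbf{42} (1996), 410--420.
\bibitem{IT} D.~Ikegami and N.~Trang, \emph{On supercompactness of $\omega_1$}, Advances in Mathematical Logic, Springer Proc. Math. Stat., vol.~369, Springer, 2021, pp.~27--45.
\bibitem{Jech} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.
\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second ed., Springer, 2003.
\bibitem{Kechris} A.~S. Kechris, \emph{The axiom of determinacy implies dependent choices in $L(\mathbb R)$}, J. Symbolic Logic \textbf{49} (1984), 161--173.
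\bibitem{LZ} P.~B. Larson and J.~Zapletal, \emph{Geometric Set Theory}, Math. Surveys Monogr., vol.~248, Amer. Math. Soc., 2020.
\bibitem{LS} A.~L\'evy and R.~M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.
\bibitem{Spector} M.~Spector, \emph{A measurable cardinal with a nonwellfounded ultrapower}, J. Symbolic Logic \textbf{45} (1980), 623--628.
\bibitem{Takeuti} G.~Takeuti, \emph{A relativization of axioms of strong infinity to $\omega_1$}, Ann. Japan Assoc. Philos. Sci. \textbf{3} (1970), 191--204.
\bibitem{TW} N.~Trang and T.~M. Wilson, \emph{Determinacy from strong compactness of $\omega_1$}, Ann. Pure Appl. Logic \textbf{172} (2021), 102944.
\end{thebibliography}
\end{document}
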